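\documentclass[11pt]{amsart}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Grothendieck Rings of the Arboreal Tensor Categories}
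\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harman, Nekrasov and Snowden built two families $\cD(n)$ and $\cC(t)$ of symmetric tensor categories from trees, and asked for a combinatorial formula for their tensor products. We give the fusion rule in closed form, as a sum over amalgams of decorated trees weighted by characters of symmetric groups, together with bases of the hom spaces. For $t\notin\mathbb{N}$, the Grothendieck ring of $\cC(t)$ is an integral domain independent of $t$, whereas that of $\cD(n)$ has zero divisors.
\end{abstract}

\maketitle

\section{Introduction}

Deligne interpolated the representation categories of the symmetric groups in \cite{Del}, obtaining symmetric tensor categories of superexponential growth. Harman and Snowden extended the construction to oligomorphic groups with a measure \cite{HS}. Harman, Nekrasov and Snowden applied it to trees in \cite{HNS} and found the \emph{arboreal categories}: a discrete family $\cD(n)$, $n\geq 3$, and a continuous family $\cC(t)$. The latter was the first continuous family of pre-Tannakian categories that does not arise by interpolating categories of moderate growth. Over $\C$, the categories $\cD(n)$ and $\cC(t)$, $t\notin\mathbb{N}$, are semisimple. Problem (b) in \cite[\S 1.4]{HNS} asks for their simple objects, the dimensions of these, and a combinatorial formula for tensor products.

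We solve this problem, and our main result is the formula for tensor products. With three exceptions, the simple objects $L_{T,\rho}$ are indexed by a decorated tree $T$ and an irreducible representation $\rho$ of $\Aut T$. Theorem \ref{Thm: fusion} states that the multiplicity of $L_{T_3,\rho_3}$ in $L_{T_1,\rho_1}\otimes L_{T_2,\rho_2}$ is
\begin{align}\label{Equ: intro}
\frac{1}{|\Gamma|}\sum_{Z}\ \sum_{\gamma\in\Gamma_Z}\chi_{\rho_1}(\gamma_1)\chi_{\rho_2}(\gamma_2)\chi_{\rho_3}(\gamma_3)\prod_{z\in Z/\gamma}g_z(\gamma).
\end{align}
Here $Z$ runs over the \emph{rigid} amalgams of $T_1$, $T_2$ and the dual of $T_3$, the group $\Gamma_Z$ is the stabilizer of $Z$ in $\Gamma=\prod_i\Aut T_i$, and $g_z(\gamma)$ is an explicit sum of symmetric group characters. The same theorem gives the multiplicity as a sum of nonnegative integers, and covers the three exceptional objects.

The corresponding problem was solved by Knop for his tensor envelopes \cite{Knop}, and by Harman, Snowden and Snyder for the Delannoy category \cite{HSS}, which plays the role of $\cD(2)$. Some examples in the arboreal categories are worked out in \cite{HNS}. More recently, Etingof and Snowden studied their Drinfeld centers \cite{ES}, and Can and R\"ud constructed further categories from trees \cite{CR}. We know of no earlier formula for their fusion coefficients.

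In \S\ref{Sec: trees}, we recall the arboreal categories and attach an object $V_T$ to every decorated tree $T$. The idempotents defining $V_T$ extend the projectors of the Delannoy category in \cite{HSS}. The idea of attaching representations to finite subtrees goes back to Olshanskii \cite{Ols}.

In \S\ref{Sec: bases}, we prove the isomorphism
\begin{align}
\hom(\one,V_{T_1}\otimes\cdots\otimes V_{T_r})\cong\bigoplus_{Z\ \mathrm{rigid}}\ \bigotimes_{z\in Z}W_z
\end{align}
of Theorem \ref{Thm: basis}, where $W_z$ is a space of invariants for a symmetric group. The proof slides vertices along a tree until they cannot move. The case $r=2$ leads to the simple objects and their dimensions in Theorem \ref{Thm: simple}.

In \S\ref{Sec: fusion}, we deduce Equation \eqref{Equ: intro} from the case $r=3$. We then show in Theorem \ref{Thm: domain} that the Grothendieck ring of $\cC(t)$ is an integral domain, by comparing it with a shuffle algebra. In contrast, every conjugacy class of derangements in $\fS_n$ gives an idempotent in the rational Grothendieck ring of $\cD(n)$, see Proposition \ref{Prop: idempotents}.

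\section{Arboreal Categories and Decorated Trees}\label{Sec: trees}

We work over $\C$. Throughout, $\cA$ is either $\cD(n)$ with $t=n\geq3$, or $\cC(t)$ with $t\notin\mathbb{N}=\{0,1,2,\ldots\}$. Its Grothendieck ring is $\cG$. For a statement $\mathsf{P}$, the symbol $[\mathsf{P}]$ is $1$ if $\mathsf{P}$ holds and $0$ otherwise.

\subsection{Ends, Nodes and Branches}

We recall the following from \cite{HNS,HS}. Let $\Omega$ be the Fra\"iss\'e limit of the leaf sets of finite trees, with valences at most $n$ in the case of $\cD(n)$. Let $G=\Aut\Omega$. We call the elements of $\Omega$ \emph{ends}. Subsets of $\Omega^r$ invariant under the stabilizer of finitely many ends carry a finitely additive $G$-invariant measure $\mu$. Points have measure $1$, and Fubini's theorem holds. The orbit of a tuple of $\ell\geq 1$ distinct ends has measure
\begin{align}\label{Equ: measure}
\frac{t}{(t-1)^{\ell}}\prod_{v}\bigl(-(t-2)(t-3)\cdots(t-d_v+1)\bigr),
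\end{align}
where $v$ runs over the branch points of the tree that they span and $d_v$ is the valence.

Each $G$-stable set $X\subseteq\Omega^r$ gives an object $P(X)$. Morphisms are $G$-invariant kernels, composed by integration, and $P(X)\otimes P(Y)=P(X\times Y)$. Duality transposes kernels, and the trace of a kernel is its integral over the diagonal. In particular, $\hom(\one,P(X))$ is the space of invariant functions on $X$. The category $\cA$ is the additive Karoubi envelope. It is semisimple by \cite[Theorem 1.2]{HNS}.

The trees spanned by finite sets of ends fit together into one infinite tree. We call its branch points \emph{nodes} and denote the set of nodes by $N$. We write $(x,y)$ for the set of nodes strictly between $x$ and $y$, and use $[x,y)$, $[x,y]$ accordingly. A node cuts the tree into \emph{branches}; there are $n$ of them for $\cD(n)$ and infinitely many for $\cC(t)$. Let $B$ be the set of all branches at all nodes. By homogeneity of $\Omega$, the $G$-orbit of a tuple of ends, nodes and branches is determined by the isomorphism type of the marked finite tree that it spans.

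Suppose that all fibers of an equivariant surjection $q:Y\to X$ have the same measure $\kappa\neq0$. We put $\int_Xf=\kappa^{-1}\int_Yf\circ q$, and we define $P(X)$ as the image of the idempotent kernel $\kappa^{-1}[q(y)=q(y')]$. By Equation \eqref{Equ: measure}, the ends attached along an open interval have measure $-(t-2)/(t-1)$. So the ends in a branch have measure $1-(t-2)/(t-1)=1/(t-1)$. Hence the construction applies to the median of three distinct ends, with $\kappa=t(t-1)(t-2)/(t-1)^3$, and to the map $N\times\Omega\to B$. Thus everything above extends to subsets of products of $\Omega$, $N$ and $B$. The set of branches at a node has measure $t$.

A \emph{cone} consists of a node together with the nodes in all but one of its branches.

\begin{lemma}\label{Lem: measure}
The set $N$ and the set of nodes in a branch both have measure $1/(1-t)$. Open intervals have measure $-1$ and closed intervals have measure $1$. Half-open intervals and cones have measure $0$.
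\end{lemma}

\begin{proof}
Dividing Equation \eqref{Equ: measure} for $\ell=3$ by $\kappa$ gives $\mu(N)=1/(1-t)$. If the nodes in a branch have measure $c$, then $1+tc=\mu(N)$, so $c=1/(1-t)$. A cone has measure $1+(t-1)c=0$. The ends attached along an open interval fiber over it, with fibers of measure $(t-2)/(t-1)$. So the interval has measure $-1$.
\end{proof}

\begin{notation}
Remove $d$ branches at a node and let $\Delta$ be the set of the others. It has measure $s=t-d$. The kernels between powers of $\Delta$ that depend only on which coordinates are equal generate a semisimple category $\cS_s$. This is $\operatorname{Rep}\fS_s$ for $\cD(n)$, and Deligne's category for $\cC(t)$. Its objects are self-dual. We realize each simple object $\pi$ by a fixed idempotent kernel $e_\pi$ on some $\Delta^{k_\pi}$. For the unit $\one$ we take $k_\pi=0$. For the \emph{standard object} $\sigma$ we take $k_\pi=1$ and the kernel $[\beta=\beta']-1/s$. Singling out $k$ elements of $\Delta$ gives a restriction functor $\Res:\cS_s\to\cS_{s-k}$, on which $\fS_k$ acts.

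In Deligne's category the simple objects are indexed by all Young diagrams $\lambda$. Multiplicities in tensor products and in restrictions to $\fS_k\times\fS_{s-k}$ agree with those of the representations $(m-|\lambda|,\lambda)$ of $\fS_m$ for large $m$, see \cite{Del,CO}. In particular, $\Res\lambda$ is the sum of one copy of $\lambda$ and of smaller diagrams.
\end{notation}

\subsection{The Objects Attached to Decorated Trees}

\begin{definition}
A \emph{decorated tree} $T$ is a nonempty finite tree, with valences at most $n$ in the case of $\cD(n)$, in which each vertex $v$ is of one of two kinds.
\begin{enumerate}
\item A \emph{labelled vertex} has any valence $d_v$ and carries a simple object $\pi_v$ of $\cS_{t-d_v}$.
\item An \emph{arrow} has valence $2$ and points to one of its neighbors, or is a leaf and points either \emph{inward} to its neighbor or \emph{outward}.
\end{enumerate}
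The \emph{dual} $T^*$ is obtained by reversing all arrows. We call $T$ \emph{reduced} if no vertex of valence at most $2$ has the label $\one$, and $T$ is not a single vertex labelled by $\sigma$.
\end{definition}

An \emph{embedding} $\phi$ of $T$ sends its vertices to distinct nodes, so that the open intervals given by the edges are pairwise disjoint and contain none of these nodes. A branch at $\phi(v)$ is \emph{free} if it does not meet the image of $T$. Let $X_T$ be the set of embeddings together with a $k_{\pi_v}$-tuple of free branches at each labelled vertex $v$.

The \emph{range} $U_a(\phi)$ of an arrow $a$ is $[\phi(a),\phi(b))$ if $a$ points to the neighbor $b$. If $a$ is an outward leaf, it is the cone at $\phi(a)$ that omits the branch containing the neighbor. We write $\phi_{a\to x}$ for the result of placing $a$ at $x$. For $x\in U_a(\phi)$, we call the passage from $\phi$ to $\phi_{a\to x}$ a \emph{move}. It does not change the free branches at the other vertices.

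\begin{definition}
For a labelled vertex $v$, let $e_v\in\End P(X_T)$ apply $e_{\pi_v}$ to the tuple at $v$. For an arrow $a$, let
\[
(e_af)(\phi)=\int_{U_a(\phi)}f(\phi_{a\to x})\,dx .
\]
We define $V_T\subseteq P(X_T)$ as the intersection of the kernels of $1-e_v$ over all vertices $v$. If $T$ is a single vertex with label $\pi$, we write $V_\pi$.
\end{definition}

The group $\Aut T$ of automorphisms preserving the decorations acts on $V_T$. We say that an arrow $b$ \emph{follows} an arrow $a$ if $a$ points to $b$ and $b$ does not point to $a$.

\begin{lemma}\label{Lem: relations}
The $e_v$ are idempotents. If $b$ follows $a$, then $e_be_ae_b=e_ae_b$. All other pairs commute.
\end{lemma}

\begin{proof}
The kernel of $e_a^2$ is supported on the $y\in U_a(\phi)$, where it equals $\mu([\phi(a),y])=1$. So $e_a^2=e_a$. Suppose that $b$ follows $a$, and record only the positions of $a$ and $b$. Then
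\[
(e_be_ae_bf)(\phi)=\int_{y'\in U_b(\phi)}\int_{x\in[\phi(a),y')}\int_{y\in U_b(\phi_{b\to y'})}f(x,y).
\]
Fix $y\in U_b(\phi)$ and $x\in[\phi(a),y)$. If $x\in[\phi(a),\phi(b))$, then $y'$ runs over $[\phi(b),y]$, which has measure $1$. Otherwise it runs over $(x,y]$, which has measure $0$. What remains is $(e_ae_bf)(\phi)$.

If $a$ and $b$ point to each other, both $e_ae_b$ and $e_be_a$ integrate over $\phi(a)\leq x<y\leq\phi(b)$. In all other cases, neither operator changes the domain of integration of the other.
\end{proof}

Let $E_T$ be the product of all the $e_v$, with $e_a$ to the left of $e_b$ whenever $b$ follows $a$.

\begin{proposition}\label{Prop: E}
The morphism $E_T$ is an $\Aut T$-equivariant idempotent with image $V_T$. There is an equivariant isomorphism $V_T^*\cong V_{T^*}$.
\end{proposition}

\begin{proof}
The arrows split into maximal chains $a_1,\ldots,a_k$ in which $a_j$ follows $a_{j-1}$. By Lemma \ref{Lem: relations}, $E_T$ does not depend on the order chosen, so it is equivariant. Moreover,
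\[
e_{a_j}\cdot e_{a_1}\cdots e_{a_k}=e_{a_1}\cdots e_{a_{j-2}}(e_{a_j}e_{a_{j-1}}e_{a_j})e_{a_{j+1}}\cdots e_{a_k}=e_{a_1}\cdots e_{a_k}.
\]
Thus $e_vE_T=E_T$ for all $v$, and $E_T$ is the identity on $V_T$.

The transpose of $e_a$ is the operator $\bar e_a$ of the reversed arrow, and reversing all arrows reverses the chains. The transpose of $e_\pi$ realizes $\pi^*\cong\pi$. This proves the second statement.
\end{proof}

We call a branch at $\phi(a)$ \emph{open} for $a$ if it meets $U_a(\phi)$.

\begin{lemma}\label{Lem: geodesic}
Suppose that a sequence of moves takes $\phi$ to $\psi$. For each arrow $a$, either $a$ never changes its position, or $\psi(a)$ lies in a branch at $\phi(a)$ that is open for $a$.
\end{lemma}

\begin{proof}
Moves of other arrows do not change the branches open for $a$. After $a$ moves from $x$ to $y\neq x$, the branch at $y$ containing $x$ is not open. So the path traced by $a$ never backtracks.
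\end{proof}

We write $(t)_d=t(t-1)\cdots(t-d+1)$, and we put $\dim\pi_v=1$ when $v$ is an arrow.

\begin{proposition}\label{Prop: trace}
Every $\gamma\neq1$ in $\Aut T$ has trace $0$ on $V_T$, and
\[
\dim V_T=t\prod_{v\in T}\frac{(t)_{d_v}\dim\pi_v}{t(1-t)}\neq0 .
\]
In particular, $\C[\Aut T]\to\End V_T$ is injective.
\end{proposition}

\begin{proof}
Suppose that moves take an embedding $\phi$ to $\phi\gamma$. Repeating them, we return to $\phi$. By Lemma \ref{Lem: geodesic}, no arrow changes its position, so $\gamma=1$. Hence the kernel of $\gamma E_T$ vanishes on the diagonal for $\gamma\neq1$, and the trace of $E_T$ is $\prod_v\dim\pi_v$ times the measure of the set of embeddings. We compute this measure starting from a root. Each vertex contributes $1/(1-t)$ by Lemma \ref{Lem: measure}. The choice of branches for the edges contributes $(t)_{d_v}$ at the root and $(t)_{d_v}/t$ elsewhere. The result is nonzero, since simple objects of a semisimple category have nonzero dimension.
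\end{proof}

\section{Bases of Hom Spaces}\label{Sec: bases}

\subsection{Rigid Amalgams}

Fix decorated trees $T_1,\ldots,T_r$, not necessarily reduced. A tuple $\phi$ of embeddings has a convex hull $Z(\phi)$. It is a finite tree, whose vertices are its branch points and the images of the vertices of the $T_i$. We say that $z$ \emph{carries} $v$, and write $v\mapsto z$, if $\phi(v)=z$.

\begin{definition}
An \emph{amalgam} $Z$ of $T_1,\ldots,T_r$ is the isomorphism type of a tree $Z(\phi)$ together with the maps from the $T_i$. Equivalently, it is a $G$-orbit of tuples of embeddings. A vertex $z$ of $Z$ is \emph{loose} if its valence $d_z$ is at most $2$, it carries only arrows, and these all point the same way. We call $Z$ \emph{rigid} if it has no loose vertex.
\end{definition}

Here an arrow on a leaf of $Z$ points inward or outward. An arrow on a vertex of valence $2$ points along one of the two edges; for an outward leaf of $T_i$, this is the edge leading away from its neighbor.

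\begin{notation}
For an amalgam $Z$, we put
\[
W_z=\hom_{\cS_{t-d_z}}\Bigl(\one,\bigotimes_{v\mapsto z}\Res\pi_v\Bigr),\qquad W_Z=\bigotimes_{z\in Z}W_z,
\]
where $v$ runs over labelled vertices. If $z$ carries none, then $W_z=\C$. We call $Z$ \emph{effective} if it is rigid and $W_Z\neq0$.
\end{notation}

Put $X=\prod_iX_{T_i}$ and $E=\bigotimes_iE_{T_i}$. An orbit in $X$ is given by an amalgam $Z$ and, at each $z$, the pattern of equalities among the marked branches and the $d_z$ branches along $Z$. Therefore $W_Z$ is the space of invariant functions on $X$ that are supported over $Z$ and fixed by $e_v$ for all labelled $v$. The space
\[
H=\hom(\one,V_{T_1}\otimes\cdots\otimes V_{T_r})
\]
consists of the functions in $\bigoplus_ZW_Z$ that are also fixed by $e_a$ for all arrows $a$.

\begin{lemma}\label{Lem: slide}
Let $f\in H$ and $\phi\in X$. Suppose that a vertex $z$ of $Z(\phi)$ with $d_z\leq2$ carries one arrow $a$ and nothing else.
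\begin{enumerate}
\item If $z$ is a leaf and $a$ points outward, then $f(\phi)=0$.
\item Otherwise $a$ points along an edge of $Z(\phi)$ to a vertex $z'$. If $z'$ carries the neighbor to which $a$ points in its own tree, then $f(\phi)=0$. If not, then $f(\phi)=f(\phi_{a\to z'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f(\phi)=\int_{U_a(\phi)}f(\phi_{a\to x})\,dx$. In (1), all the $\phi_{a\to x}$ lie in one orbit, and the cone $U_a(\phi)$ has measure $0$.

In (2), the integrand is constant on $[z,z')$, which has measure $0$. If $a$ is an outward leaf of its own tree, the range also contains the nodes hanging off $[z,z')$. The integrand is constant on these too, and they have measure $0$, since they fiber over $[z,z')$ with fibers of constant measure. The rest of the range is empty in the first case and equals $U_a(\phi_{a\to z'})$ in the second.
\end{proof}

\begin{lemma}\label{Lem: injective}
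If $f\in H$ vanishes over all rigid amalgams, then $f=0$.
\end{lemma}

\begin{proof}
We prove $f(\phi)=0$ by induction on the number of vertices of $Z(\phi)$. We may assume that there is a loose vertex $z$. The arrows $a_1,\ldots,a_k$ on $z$ belong to different trees.

Choose distinct nodes $z=x_1,x_2,\ldots,x_k$, in this order, on a path going against the direction of the arrows. If $z$ is a leaf and the arrows point inward, the path leaves $Z(\phi)$. Otherwise we take it inside the edge behind $z$. Let $\tilde\phi$ place $a_j$ at $x_j$. Applying Lemma \ref{Lem: slide}(2) to $a_2,\ldots,a_k$ in turn brings each of them back to $z$. So $f(\tilde\phi)=f(\phi)$.

If $z$ is a leaf and the arrows point outward, then $f(\tilde\phi)=0$ by Lemma \ref{Lem: slide}(1). Otherwise they point to a vertex $z'$. We apply Lemma \ref{Lem: slide}(2) to $a_1,\ldots,a_k$ in turn. Either $f(\tilde\phi)=0$, or $f(\tilde\phi)=f(\phi')$, where $\phi'$ places all the $a_j$ at $z'$. The tree $Z(\phi')$ has one vertex fewer than $Z(\phi)$, so $f(\phi')=0$.
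\end{proof}

\begin{lemma}\label{Lem: rigid}
Suppose that $Z(\phi)$ is rigid, and that a sequence of moves takes the tuple of embeddings $\phi$ to $g\phi$ for some $g\in G$. Then no arrow ever changes its position.
\end{lemma}

\begin{proof}
By Lemma \ref{Lem: geodesic}, it suffices to show that $gz=z$ for all vertices $z$ of $Z(\phi)$. This is clear if $z$ carries a labelled vertex. Any other leaf $z$ carries an inward and an outward arrow. No branch is open for both, so $gz=z$ by Lemma \ref{Lem: geodesic}. Thus $g$ fixes all leaves. Hence it preserves $Z(\phi)$ and fixes its branch points. A remaining vertex $z$ has valence $2$ and carries two opposite arrows. Neither of the two branches along $Z(\phi)$ is open for both, and $gz$ lies on $Z(\phi)$. So $gz=z$.
\end{proof}

\begin{theorem}\label{Thm: basis}
Restriction of functions gives an isomorphism
\[
\hom(\one,V_{T_1}\otimes\cdots\otimes V_{T_r})\longrightarrow\bigoplus_{Z\ \mathrm{rigid}}W_Z,
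\]
equivariant for $\prod_i\Aut T_i$ and for permutations of equal factors. As $w$ runs over bases of the spaces $W_Z$ with $Z$ rigid, the functions $Ew$ form a basis of the left-hand side.
\end{theorem}

\begin{proof}
Equivariance is clear, and the map is injective by Lemma \ref{Lem: injective}. Write $Z'\leq Z$ if moves lead from a tuple in $Z'$ to a tuple in $Z$. By Lemma \ref{Lem: rigid}, this is a partial order on rigid amalgams.

Let $Z$ be rigid and $w\in W_Z$. Then $Ew\in H$ by Proposition \ref{Prop: E}, and $(Ew)(\phi)$ is an integral of $w$ over sequences of moves starting at $\phi$. So $Ew$ vanishes over $Z'$ unless $Z'\leq Z$. Over $Z$, only the trivial sequence contributes by Lemma \ref{Lem: rigid}, so $Ew$ agrees with $w$ there. Thus $E$ followed by restriction is unitriangular, which proves both statements.
\end{proof}

\subsection{Simple Objects}

\begin{lemma}\label{Lem: alone}
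Suppose that a vertex $z$ of an amalgam $Z$ carries exactly one vertex $v$. Then $Z$ is not effective in either of the following cases:
\begin{enumerate}
\item $d_z=d_v$, and $v$ is an arrow or $\pi_v\neq\one$;
\item $d_z=d_v+1$, and $v$ is labelled with $\pi_v\neq\one,\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), either $z$ is loose or $W_z=\hom(\one,\pi_v)=0$. In (2), $W_z\cong\hom(\one\oplus\sigma,\pi_v)=0$ by Frobenius reciprocity.
\end{proof}

The group $G$ has two orbits on each of $\Omega^2$ and $N^2$, and one on $\Omega\times N$. So
\[
P(\Omega)=\one\oplus L_\Omega,\qquad V_{\one}=P(N)=\one\oplus L_N,
\]
where $\one$, $L_\Omega$, $L_N$ are distinct simple objects. The numbers of orbits on $B\times\Omega$, $B\times N$ and $B^2$ are $2$, $3$ and $6$. Hence
\begin{align}\label{Equ: exceptional}
V_{\one}\oplus V_\sigma=P(B)=\one\oplus L_\Omega\oplus L_N^{\oplus2},\qquad V_\sigma=L_\Omega\oplus L_N.
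\end{align}

The group $\Aut T$ is built from the trivial group by direct products and wreath products with symmetric groups, so its irreducible representations $\rho$ are self-dual. We define $L_{T,\rho}$ by $V_T=\bigoplus_\rho L_{T,\rho}\otimes\rho$. Then $L_{T,\rho}^*\cong L_{T^*,\rho}$ by Proposition \ref{Prop: E}.

\begin{theorem}\label{Thm: simple}
The simple objects of $\cA$, without repetition, are $\one$, $L_\Omega$, $L_N$ and the $L_{T,\rho}$ with $T$ reduced. Their dimensions are $1$, $1/(t-1)$, $t/(1-t)$ and
\[
\dim L_{T,\rho}=\frac{t\dim\rho}{|\Aut T|}\prod_{v\in T}\frac{(t)_{d_v}\dim\pi_v}{t(1-t)}.
\]
\end{theorem}

\begin{proof}
The dimensions follow from Lemma \ref{Lem: measure} and Proposition \ref{Prop: trace}.

Let $T$ and $T'$ be reduced, and let $Z$ be an effective amalgam of $T^*$ and $T'$. By Lemma \ref{Lem: alone}, each vertex of $Z$ of valence at most $1$ carries a vertex of both trees. So both images equal $Z$. The vertices of valence at least $3$ then belong to both trees, and so do those of valence $2$ by Lemma \ref{Lem: alone}. An arrow cannot share its position with a labelled vertex, as that label is not $\one$. Two arrows in the same position must be opposite, and two labels must be equal. So the effective amalgams correspond to the isomorphisms $T\to T'$, and $\dim W_Z=1$ for each. By Theorem \ref{Thm: basis} and Proposition \ref{Prop: trace}, $\hom(V_T,V_{T'})=0$ for $T\not\cong T'$, and $\End V_T=\C[\Aut T]$. Hence the $L_{T,\rho}$ are simple and distinct.

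Consider an effective amalgam of a reduced tree $T$ and a single vertex $u$ labelled by $\one$ or $\sigma$. By Lemma \ref{Lem: alone}, each of its vertices of valence at most $1$ carries $u$. So it is a point, and $T$ has the same label as $u$, a contradiction. Thus $\hom(P(B),V_T)=0$, and no $L_{T,\rho}$ is one of the three exceptional objects.

It remains to show that the list is complete. Let $Y$ be the set of embeddings of a tree together with tuples of free branches of prescribed lengths. Decomposing in the categories $\cS_s$, we see that $P(Y)$ is a sum of objects $V_S$, where $S$ is that tree with all vertices labelled. Every orbit in $B^k$ embeds in such a $Y$. By Equation \eqref{Equ: exceptional}, a simple object $M$ occurs in some $P(B^k)$. So there is a tree $S$ without arrows such that $F=\hom(M,V_S)\neq0$.

Call a vertex of $S$ \emph{bad} if it has valence $1$ or $2$ and label $\one$. Choose $S$ with the fewest vertices, and then with the fewest bad vertices. If $S$ is a single vertex, we are done. Otherwise, the two ways of turning a bad vertex $a$ into an arrow give idempotents $e_a$ and $\bar e_a$ on $V_S$. We claim that
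\[
K_a=e_a+\bar e_a-1
\]
acts as zero on $F$. If $a$ has valence $2$, then $K_a$ integrates over the open interval between the neighbors. So it factors through $P(Y)$ for the tree with $a$ suppressed, and $K_aF=0$ by minimality.

Let $a$ be a leaf with neighbor $b$. We view kernels as functions of two positions $x,x'$ of $a$, the other data being equal. Then $K_a(x,x')$ is $1$ if $x$ and $x'$ lie on a common path starting at $\phi(b)$, and $0$ otherwise. Let $J(x,x')$ be $1$ if they lie in the same branch at $\phi(b)$, and $0$ otherwise. Then $J$ factors through $P(Y)$ for the tree with $a$ deleted and one more branch marked at $b$. So $JF=0$.

Let $S'$ be $S$ with $a$ relabelled by $\sigma$. Define $A:P(X_S)\to P(X_{S'})$ by integrating the position of $a$ over the nodes of the branch marked at $a$. Then $e_\sigma A$ maps $V_S$ into $V_{S'}$, and $S'$ has fewer bad vertices. So $Q=A^{\mathrm{tr}}e_\sigma A$ kills $F$. Its kernel is
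\[
Q(x,x')=\int_{(\phi(b),x)\cap(\phi(b),x')}\Bigl([x,x'\text{ lie in the same branch at }y]-\frac1{t-1}\Bigr)dy .
\]
If $J(x,x')=0$, the domain is empty. If $K_a(x,x')=1$, it is an open interval on which the bracket is $1$, so $Q=-1+1/(t-1)$. In the remaining case it also contains the node where the two paths separate, so $Q=-1$. Thus $K_a=(t-1)(Q+J)$, and the claim follows.

Now $\bar e_a=1-e_a$ on $F$. For two bad vertices, some choice of directions gives commuting operators by Lemma \ref{Lem: relations}. So all these idempotents commute on $F$. A joint eigenvector is fixed by one of $e_a$, $\bar e_a$ for each bad $a$. Turning the bad vertices into the corresponding arrows, we obtain a reduced tree $T$ with $\hom(M,V_T)\neq0$.
\end{proof}

\section{Fusion Rules and the Structure of the Grothendieck Ring}\label{Sec: fusion}

\subsection{Fusion Rules}

Let $T_1,T_2,T_3$ be decorated trees. The group $\Gamma=\prod_i\Aut T_i$ permutes the rigid amalgams $Z$ of $T_1,T_2,T_3^*$. The stabilizer $\Gamma_Z$ acts on the tree $Z$ and on $W_Z$.

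\begin{notation}\label{Not: g}
For $\gamma\in\Gamma_Z$, let $Z/\gamma$ be a set of representatives for the cycles of $\gamma$ on the vertices of $Z$. Suppose that $z$ lies in a cycle of length $m$. For a labelled vertex $v\mapsto z$, the element $\gamma^m$ permutes the $d_z-d_v$ edges at $z$ outside the image of the tree containing $v$. Let $\tau_v$ be this permutation. For $\cD(n)$, we define
\begin{align}\label{Equ: g}
g_z(\gamma)=\frac1{(n-d_z)!}\sum_{h\in\fS_{n-d_z}}\ \prod_{v\mapsto z}\chi_{\pi_v}(\tau_v\times h),
\end{align}
where the product is over labelled vertices. For $\cC(t)$, we use the same formula with any sufficiently large $n$, replacing a label $\lambda$ at $v$ by $(n-d_v-|\lambda|,\lambda)$.
\end{notation}

For example, if $z$ carries three labelled vertices of valence $d_z$, then $g_z(1)$ is a Kronecker coefficient for $\cD(n)$ and a reduced Kronecker coefficient for $\cC(t)$.

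\begin{theorem}\label{Thm: fusion}
For decorated trees $T_i$ and irreducible representations $\rho_i$ of $\Aut T_i$,
\begin{align*}
\dim\hom(L_{T_3,\rho_3},L_{T_1,\rho_1}\otimes L_{T_2,\rho_2})
&=\sum_{[Z]}\dim\,(W_Z\otimes\rho_1\otimes\rho_2\otimes\rho_3)^{\Gamma_Z}\\
&=\frac{1}{|\Gamma|}\sum_{Z}\sum_{\gamma\in\Gamma_Z}\ \prod_{i=1}^3\chi_{\rho_i}(\gamma_i)\prod_{z\in Z/\gamma}g_z(\gamma).
\end{align*}
Here $Z$ runs over the rigid amalgams of $T_1,T_2,T_3^*$, and $[Z]$ over their $\Gamma$-orbits. For reduced trees, these are the fusion coefficients of $\cA$. The coefficients involving the exceptional objects follow by substituting
\[
L_N=V_{\one}-\one,\qquad L_\Omega=V_\sigma-V_{\one}+\one
\]
in $\cG$, where a factor $\one$ means that the corresponding tree is omitted.
\end{theorem}

\begin{proof}
The left-hand side is the multiplicity of $\rho_1\otimes\rho_2\otimes\rho_3$ in $\hom(\one,V_{T_1}\otimes V_{T_2}\otimes V_{T_3^*})$. By Theorem \ref{Thm: basis}, this $\Gamma$-module is $\bigoplus_{[Z]}\operatorname{Ind}_{\Gamma_Z}^{\Gamma}W_Z$. Frobenius reciprocity gives the first formula.

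An element $\gamma\in\Gamma_Z$ permutes the tensor factors of $W_Z$. So its trace is the product over $z\in Z/\gamma$ of the traces of $\gamma^m$ on $W_z$. For $\cD(n)$, the space $W_z$ consists of the $\fS_{n-d_z}$-invariants in $\bigotimes_v\pi_v$, and $\gamma^m$ acts on $\pi_v$ by $\tau_v$. Averaging over $\fS_{n-d_z}$ shows that the trace is $g_z(\gamma)$. For $\cC(t)$, the module $W_z$ agrees with the one for large $n$. This gives the second formula. The last statement follows from Equation \eqref{Equ: exceptional} and Theorem \ref{Thm: basis}.
\end{proof}

\begin{corollary}
The Grothendieck ring of $\cC(t)$, with its basis of simple objects, does not depend on $t\notin\mathbb{N}$. Each of its fusion coefficients equals the corresponding coefficient of $\cD(n)$ for all large $n$.
\end{corollary}

\begin{proof}
The formula does not involve $t$. Three given trees have finitely many amalgams, so the bound on valences is vacuous for large $n$.
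\end{proof}

\begin{example}
In $\cD(3)$, let $I$ be an edge with both vertices labelled by the sign character of $\fS_2$. Then $V_I=L_{I,+}\oplus L_{I,-}$, and both summands have dimension $3/8$. We compute the multiplicity of $L_{I,\epsilon'}$ in $V_{\sgn}\otimes L_{I,\epsilon}$.

Each leaf of an effective amalgam carries exactly two of the five labelled vertices. So the amalgam is a path, with the fifth vertex in its interior. There are eight amalgams in which the fifth vertex belongs to a copy of $I$. They form two free orbits. The other two form one orbit. Its stabilizer reflects the path and acts on $W_Z$ by $\sgn((12))=-1$. So the multiplicity is $2$ for $\epsilon=\epsilon'$ and $3$ for $\epsilon\neq\epsilon'$.
\end{example}

\begin{remark}
When arrows meet along a path, rigidity reproduces the rule for collisions in the Delannoy category \cite{HSS}. Theorem \ref{Thm: basis} is also equivariant for permutations of the factors, so it determines the decomposition of every Schur functor of a simple object.
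\end{remark}

\subsection{Zero Divisors}

\begin{proposition}\label{Prop: idempotents}
For $\cD(n)$, the ring $\cG\otimes\mathbb{Q}$ contains orthogonal idempotents $\epsilon_C\neq0,1$ indexed by the conjugacy classes $C$ of derangements in $\fS_n$.
\end{proposition}

\begin{proof}
We extend $\pi\mapsto V_\pi$ linearly to rational class functions on $\fS_n$. This map is injective by Theorem \ref{Thm: simple} and Equation \eqref{Equ: exceptional}. Splitting $N^2$ into the diagonal and its complement gives $V_\pi V_{\pi'}=V_{\pi\pi'}+V_T$, where $T$ is an edge labelled by $\Res\pi$ and $\Res\pi'$, expanded bilinearly. The indicator function $\delta_C$ restricts to zero on $\fS_{n-1}$. So the $\epsilon_C=V_{\delta_C}$ are nonzero orthogonal idempotents. The coefficient of $\one$ in $\epsilon_C$ is $|C|/n!\neq1$.
\end{proof}

For instance, $x=\one-L_\Omega+V_{\sgn}$ satisfies $x^2=3x$ for $\cD(3)$. To show that nothing of this kind happens for $\cC(t)$, we restrict to a subgroup.

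Let $G'$ be the stabilizer of two ends $\alpha\neq\omega$. Let $\cA'$ be defined like $\cA$, using $G'$-invariant kernels. It is the category of modules in $\cA$ over the algebra of functions on pairs of distinct ends. This algebra is separable, so $\cA'$ is semisimple. Let $\cG'$ be its Grothendieck ring and $\Phi:\cG\to\cG'$ the restriction homomorphism.

An \emph{anchored tree} is a decorated tree, except that two of its leaves are undecorated \emph{anchors}, which embeddings must send to $\alpha$ and $\omega$. Automorphisms fix the anchors. Amalgams are now $G'$-orbits, and their hulls always contain $\alpha$ and $\omega$. The anchors are never loose, and $W_\alpha=W_\omega=\C$.

\begin{lemma}\label{Lem: anchored}
Theorem \ref{Thm: basis} holds in $\cA'$ for any collection of anchored and unanchored trees. The simple objects of $\cA'$ are the $L_{T,\rho}$ with $T$ anchored and reduced.
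\end{lemma}

\begin{proof}
The proofs above apply, with the anchors treated as vertices that never move. The only new case is that of an anchor $z'$ in Lemma \ref{Lem: slide}(2). Then the range consists only of the sets of measure $0$ considered there, so $f(\phi)=0$. In Proposition \ref{Prop: trace}, the measure of the set of embeddings is still nonzero, being a product of factors $-1$, $1/(1-t)$ and nonzero falling factorials. In the proof of Theorem \ref{Thm: simple}, the tree $S$ contains the anchors, so the case of a single vertex does not occur.
\end{proof}

\begin{lemma}\label{Lem: shuffle}
The ring $\cG'$ is an integral domain.
\end{lemma}

\begin{proof}
The \emph{spine} of an anchored tree is the open path between the anchors, and its \emph{length} is the number of vertices on the spine. Cutting the spine splits the tree into a sequence of anchored trees of length $1$, and splits its automorphism group into a product. So the simple objects of $\cA'$ are the words in the simple objects of length $1$.

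Let $Z$ be an effective amalgam of reduced anchored trees $T_1,T_2,T_3^*$ of lengths $\ell_1,\ell_2,\ell_3$. Suppose that a vertex $z$ on the spine carries a vertex of only one tree. Then everything hanging from $z$ belongs to that tree alone. Either $z$ has valence $2$ or a leaf hangs from it, and both contradict Lemma \ref{Lem: alone}. Hence $\ell_3\leq\ell_1+\ell_2$.

If equality holds, each vertex on the spine of $Z$ carries a vertex of $T_3^*$ and a vertex of exactly one of $T_1,T_2$. So $Z$ is given by a shuffle of the spines of $T_1$ and $T_2$, and an effective amalgam of two trees of length $1$ at each position. By Lemma \ref{Lem: anchored}, the hom space is equivariantly the sum over shuffles of the tensor products of the hom spaces between these trees. Therefore the product of two words is their shuffle product plus shorter words. The shuffle algebra over $\mathbb{Q}$ is a polynomial ring \cite{Rad}. So the associated graded ring of $\cG'$ is a domain, and so is $\cG'$.
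\end{proof}

\begin{theorem}\label{Thm: domain}
For $t\notin\mathbb{N}$, the Grothendieck ring of $\cC(t)$ is an integral domain.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem: shuffle}, it suffices to show that $\Phi$ is injective. Let $\Phi(x)=0$, and expand $x$ in the basis formed by $\one$, $V_{\one}$, $V_\sigma$ and the $L_{T,\rho}$ with $T$ reduced. Suppose that a reduced tree occurs. Choose such a $T$ with the most vertices, and then with the largest total size of its Young diagrams.

The center of $T$ is a vertex or the midpoint of an edge. If it is an arrow, then $\Aut T$ fixes both edges at it. So in all cases $\Aut T$ fixes a point $o$ that is the labelled center or a midpoint. In the latter case we make $o$ a vertex with label $\one$. We join $o$ to two anchors and keep its Young diagram. This gives a reduced anchored tree $S$ with $\Aut S=\Aut T$. Let $T'$ be a tree occurring in $x$, possibly a single vertex labelled by $\one$ or $\sigma$, and let $Z$ be an effective amalgam of $S^*$ and $T'$.

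We claim that the vertices of $T'$ occupy the same positions as those of $T$. If $T$ is a single vertex, then so is $T'$, and the claim follows from Lemma \ref{Lem: alone} applied to $o$. Otherwise, by that lemma, the image of $T'$ meets the outward cone at each leaf of $T$. Being connected, it contains the image of $T$. In particular, $T'$ is reduced. It cannot continue beyond a leaf of $T$, for then a leaf of $Z$ would carry only a leaf of $T'$. So every leaf and every branch point of $T$ shares its position with a vertex of $T'$. The same holds for the vertices of valence $2$ by Lemma \ref{Lem: alone}(1). By the choice of $T$, the tree $T'$ has no other vertices. This proves the claim.

As in Theorem \ref{Thm: simple}, the decorations of $T$ and $T'$ agree away from $o$. Suppose that $o$ is a vertex of $T$, with label $\lambda$. If it has valence $2$, then $\lambda\neq\emptyset$, so the vertex of $T'$ at $o$ is not an arrow. Thus this vertex has a label $\lambda'$, and $\dim W_o$ is the multiplicity of $\lambda$ in $\Res\lambda'$. Since $|\lambda'|\leq|\lambda|$ by the choice of $T$, we get $\lambda'=\lambda$ and $\dim W_o=1$.

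Hence the effective amalgams correspond to the isomorphisms $T\to T'$. So $\hom_{\cA'}(V_S,V_{T'})=0$ for $T'\not\cong T$, while $\hom_{\cA'}(V_S,V_T)$ is free of rank one over $\C[\Aut T]$ on either side. The multiplicities of the $L_{S,\rho'}$ in the $\Phi(L_{T,\rho})$ therefore form a permutation matrix. This contradicts $\Phi(x)=0$.

We are left with $x=a\one+bV_{\one}+cV_\sigma$. Consider the anchored trees with one vertex on the spine, labelled by $\one$, and one leaf hanging from it. In an effective amalgam with a single vertex, that vertex lies at or beyond the leaf. If the leaf is an arrow, only the first position is rigid, and the multiplicities in $V_{\one}$ and $V_\sigma$ are $1$ and $1$. If the leaf is labelled by $\sigma$, they are $0+1$ and $1+1$. Neither simple object occurs in $\one$. So $b+c=b+2c=0$, and $x=0$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{CR}
T.~Can and T.~R\"ud, \emph{Measures on Cameron's treelike classes and applications to tensor categories}, arXiv:2603.03690.

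\bibitem{CO}
J.~Comes and V.~Ostrik, \emph{On blocks of Deligne's category $\underline{\mathrm{Re}}\mathrm{p}(S_t)$}, Adv. Math. \textbf{226} (2011), 1331--1377.

\bibitem{Del}
P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem{ES}
P.~Etingof and A.~Snowden, \emph{The Drinfeld center of an oligomorphic tensor category}, arXiv:2604.00290.

\bibitem{HNS}
N.~Harman, I.~Nekrasov and A.~Snowden, \emph{Arboreal tensor categories}, arXiv:2308.06660.

\bibitem{HS}
N.~Harman and A.~Snowden, \emph{Oligomorphic groups and tensor categories}, arXiv:2204.04526.

\bibitem{HSS}
N.~Harman, A.~Snowden and N.~Snyder, \emph{The Delannoy category}, arXiv:2211.15392.

\bibitem{Knop}
F.~Knop, \emph{Multiplicities and dimensions in enveloping tensor categories}, preprint.

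\bibitem{Ols}
G.~I. Olshanskii, \emph{Classification of irreducible representations of groups of automorphisms of Bruhat--Tits trees}, Funct. Anal. Appl. \textbf{11} (1977), 26--34.

\bibitem{Rad}
D.~E. Radford, \emph{A natural ring basis for the shuffle algebra and an application to group schemes}, J. Algebra \textbf{58} (1979), 432--454.

\end{thebibliography}

\end{document}
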